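\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\cH}{\check{H}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\TSC}{\operatorname{TSC}}

\begin{document}

\title[Affine neighborhoods]
{Affine neighborhoods on totally separably closed schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a separated integral normal scheme with separably closed
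function field, every finite set of points lies in an affine open subset.
The proof is one application of Hensel's Lemma. It yields a short proof for
Schr\"oer's theorem that two irreducible closed subsets of such a scheme have
irreducible or empty intersection, with no modifications, contractions or
finiteness assumptions. The same argument shows that \v{C}ech cohomology equals
sheaf cohomology on quasicompact separated schemes, for both the Nisnevich and
the \'etale topology. We also correct a statement on cyclic systems.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

A scheme is \emph{totally separably closed} if it is integral and normal, and
has a separably closed function field. Any integral scheme $X_0$ produces one,
namely its normalization $\TSC(X_0)$ in a separable closure of the function
field. Artin \cite{Artin} discovered that in the affine case, two irreducible
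closed subsets of such a scheme meet in at most one irreducible component.
Hochster and Huneke \cite{HH} later reduced this to solving a quadratic equation
(see also the survey \cite{Huneke}). Artin's aim was to compute \'etale
cohomology with \v{C}ech cochains. He succeeded for noetherian schemes with the
\emph{AF-property}, meaning that each finite subset is contained in an affine
open set.

Schr\"oer \cite{S1} took up the problem of removing this hypothesis. His main
result is the above intersection property for $\TSC(X_0)$, where $X_0$ is
separated and of finite type over a field. The argument runs through a series
of blowing-ups in an inverse system, and uses Chow's Lemma, Grothendieck's
Connectedness Theorem and Artin's contractibility criterion for algebraic
spaces. The sequel \cite{S2} dispenses with the ground field. It reduces to
proper schemes over excellent Dedekind domains, and then constructs
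modifications and contractions leading to a different totally separably closed
scheme, which has the AF-property.

Our observation is that the given scheme already has this property:

\begin{maintheorem}[see Thm.\ \ref{main}]
Let $X$ be a separated scheme that is totally separably closed. Then $X$ has the
AF-property, and the intersection of any two irreducible closed subsets
$A,B\subset X$ is irreducible or empty.
\end{maintheorem}

This contains the first theorem in the introduction of \cite{S1}, and we obtain
the main theorem of \cite{S2} at the same time. The idea is as follows. Let
$U=\Spec(R)$ be an affine open set, and $V=\Spec(S)$ an affine neighborhood of a
point $y\notin U$. Separatedness gives an equation $1=\sum r_is_i$, where
$r_i\in R$ vanishes outside $V$ and $s_i\in S$ vanishes outside $U$. We replace
$s_i$ by the small solution of
$$
t_i-t_i^{m+1}=s_i,\qquad m\gg 0.
$$
Near $y$ this hardly differs from $s_i$. On $U$, however, it grows only like an
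$(m+1)$-th root of $s_i$, so the factor $r_i$ cancels its poles. Hence
$e=\sum r_it_i$ is regular both on $U$ and near $y$, and this single function
exhibits a quasiaffine neighborhood of $U\cup\{y\}$.

The argument does not need integral schemes. Because of this, the cohomological
application also becomes direct, and the reductions to normal and to totally
separably closed schemes in \cite{S1} disappear:

\begin{maintheorem}[see Thm.\ \ref{cech}]
Let $X$ be a quasicompact separated scheme, endowed with the Nisnevich or the
\'etale topology. Then $\cH^p(X,F)=H^p(X,F)$ for each abelian sheaf $F$ and each
$p\geq 0$.
\end{maintheorem}

The Nisnevich case is \cite{S1}, Theorem 13.1 over ground fields, and
\cite{S2}, Theorem 3.1 in general. The \'etale case was conjectured in
\cite{S1}. As far as we know, it is new, as is the AF-property in the first
theorem.

One assertion of \cite{S1} is not reproved here, because it is false. In Theorem
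12.1 of that paper, the intersection property is deduced from the stronger claim
that $\TSC(X_0)$ contains no \emph{cyclic system}, that is, no pair of closed
subsets with $A$ irreducible, $B$ connected and $A\cap B$ disconnected. We give
a counterexample with $X_0=\PP^2$, and prove the claim when $B$ has finitely
many irreducible components.

Here is the plan of the paper. Section \ref{AFFINE} contains the construction of
affine neighborhoods, and Section \ref{TSC} completes the proof of the first
theorem. Cyclic systems are discussed in Section \ref{CYCLIC}. In Section
\ref{PRODUCTS} we study fiber products of henselian schemes, and Section
\ref{CECH} draws the consequence for \v{C}ech cohomology. No result of
\cite{Artin}, \cite{S1} or \cite{S2} is used without proof.

%===========================================================
\section{Affine neighborhoods}
\label{AFFINE}

Let $X$ be a separated scheme, and $g:\Spec(T)\ra X$ a morphism from an affine
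scheme. We call an open subset of $X$ \emph{large} if it contains the image of
$g$. Throughout this section we assume:
\begin{itemize}
\item[$(*)$] For each large affine open set $U$, the map
$\Gamma(U,\O_X)\ra T$ is injective, and its image is integrally closed in $T$.
\end{itemize}
We call a point $y\in X$ \emph{henselian} if all its open neighborhoods are
large and the local ring $\O_{X,y}$ is henselian. This local ring is then a
subring of $T$.

Until Section \ref{PRODUCTS}, the only case we need is that $X$ is integral and
normal, and $T$ is its function field. Then ``large'' just means ``nonempty'',
and $(*)$ is automatic.

\begin{proposition}
\label{key}
Let $U\subset X$ be a large affine open set, and $y\in X$ a henselian point.
Then $U\cup\{y\}$ is contained in a quasiaffine open set.
\end{proposition}

\proof
We may assume $y\notin U$. Write $U=\Spec(R)$ and choose an affine open
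neighborhood $V=\Spec(S)$ of $y$. Let $\fa\subset R$ and $\fb\subset S$ be the
radical ideals of the closed sets $U\smallsetminus V$ and $V\smallsetminus U$.
Since $X$ is separated, $U\cap V$ is affine, and its coordinate ring is the
subring $RS\subset T$ generated by $R$ and $S$. Both $\fa$ and $\fb$ generate the
unit ideal in $RS$, hence so does their product. This gives a finite sum
$$
1=\sum r_is_i,\qquad r_i\in\fa,\quad s_i\in\fb.
$$
The open set $U_{r_i}$ lies in $U\cap V$, so $R[1/r_i]=RS[1/r_i]$. Likewise
$S[1/s_i]=RS[1/s_i]$. We thus find an integer $m\geq 1$ with
$$
r_i^ms_i\in R\quad\text{and}\quad r_is_i^m\in S\quad\text{for all $i$.}
$$
The $s_i$ vanish at $y$. By Hensel's Lemma there are $t_i\in\fm_y$ with
$t_i-t_i^{m+1}=s_i$. They are integral over $S$, so $t_i\in S$. Consider the
element
$$
e=\sum r_it_i\in T.
$$

We first look at $e$ on $U$. The equation
$$
(r_it_i)^{m+1}=r_i^m\cdot(r_it_i)-r_i\cdot(r_i^ms_i)
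$$
shows that $r_it_i$ is integral over $R$, so it lies in $R$. It then also shows
that $(r_it_i)^{m+1}\in\fa$. Since $\fa$ is radical, we get $e\in\fa$.

Next we look at $e$ near $y$. Let $V'=\Spec(S')$ be the open subset of $V$ where
all $u_i=1-t_i^m$ are invertible. It contains $y$. Using $t_i=s_i/u_i$, we get
$$
e-1=\sum r_i(t_i-s_i)=\sum r_it_i^{m+1}
=\sum s_i\cdot(r_is_i^m)\cdot u_i^{-m-1}\in\fb S'.
$$

Since $\Gamma(U\cap V',\O_X)$ injects into $T$, the element $e\in R\cap S'$ is a
regular function on $W=U\cup V'$. It takes the value zero on
$W\smallsetminus V=U\smallsetminus V$, and the value one on
$W\smallsetminus U=V'\smallsetminus U$. So the quasicompact open sets
$W_e\subset V$ and $W_{e-1}\subset U$ are quasiaffine. They are the preimages,
under $e:W\ra\mathbb{A}^1_\ZZ$, of two affine open sets covering the affine line.
Being quasiaffine is local on the target of a morphism (\cite{SP}, Tag 01SM), so
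$W$ is quasiaffine.
\qed

\begin{theorem}
\label{AF}
Any henselian points $x_1,\ldots,x_n\in X$ lie in a common affine open set.
\end{theorem}

\proof
The case $n=1$ is trivial. For $n\geq 2$, induction gives an affine open set $U$
containing $x_1,\ldots,x_{n-1}$, which is necessarily large. By Proposition
\ref{key}, all $n$ points lie in a quasiaffine open set. On a quasiaffine
scheme, finite subsets have affine open neighborhoods, by prime avoidance
(\cite{SP}, Tag 01ZY).
\qed

%===========================================================
\section{Totally separably closed schemes}
\label{TSC}

To deduce the main result we need two known facts, whose short proofs we
include. The first goes back to \cite{Artin}; compare also \cite{S1}, Section 2.

\begin{lemma}
\label{henselian}
A normal local domain $R$ with separably closed field of fractions $K$ is
henselian.
\end{lemma}

\proof
Let $F\in R[Z]$ be monic, and $\alpha$ a simple root of its reduction. The monic
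irreducible factors of $F$ over $K$ have coefficients in $R$, by normality. One
of them has $\alpha$ as a simple root of its reduction. The derivative of this
factor is nonzero, so the factor is separable, and therefore linear.
\qed

\medskip
The second is a form of Artin's result for rings. The proof is the quadratic
equation argument of Hochster and Huneke \cite{HH}.

\begin{lemma}
\label{join}
Let $\fp,\fq$ be prime ideals in a ring $R$. Suppose that $R_\fp$ is henselian
and contains $R$ as an integrally closed subring. Then for all prime ideals
$\fa,\fb\subset\fp\cap\fq$ there is a prime ideal $\fr$ with
$\fa+\fb\subset\fr\subset\fp\cap\fq$.
\end{lemma}

\proof
If not, $\fa+\fb$ meets the multiplicative system
$\{uv\mid u\notin\fp,\ v\notin\fq\}$. Say $uv=a+b$ with $a\in\fa$ and $b\in\fb$.
Then $v\in\fp$, so $u+v\notin\fp$. By Hensel's Lemma there is $t\in\fp R_\fp$ with
$$
t(u+v-t)=a.
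$$
Being integral over $R$, it lies in $R\cap\fp R_\fp=\fp$. The second factor is not
in $\fp$, hence $t\in\fa$. Now $(u-t)(v-t)=b$ belongs to the prime ideal
$\fb\subset\fp\cap\fq$. But $u-t\notin\fp$ and $v-t\notin\fq$, contradiction.
\qed

\begin{theorem}
\label{main}
Let $X$ be a separated scheme that is totally separably closed, for example
$X=\TSC(X_0)$ with $X_0$ integral and separated. Then:
\begin{enumerate}
\item Each finite subset of $X$ lies in an affine open set.
\item For all irreducible closed subsets $A,B\subset X$, the intersection
$A\cap B$ is irreducible or empty.
\item For all $x,y\in X$, the scheme $\Spec(\O_{X,x})\cap\Spec(\O_{X,y})$ is local.
\end{enumerate}
\end{theorem}

\proof
By Lemma \ref{henselian} every point of $X$ is henselian, so Theorem \ref{AF}
gives the first assertion. Consequently any two points $x,y$ correspond to prime
ideals $\fp,\fq$ in the coordinate ring of one affine open set, and Lemma
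\ref{join} applies. It says that any two common generizations of $x$ and $y$
specialize to a common generization $z$ of $x$ and $y$. Thus the nonempty affine
scheme in the third assertion has only one closed point.

For the second assertion, let $x,y$ be generic points of irreducible components
of $A\cap B$. Apply the above to the generic points of $A$ and $B$. We get a point
$z\in A\cap B$ that specializes to $x$ and to $y$. Hence $x=z=y$.
\qed

%===========================================================
\section{Cyclic systems}
\label{CYCLIC}

Following \cite{S1}, two closed subsets $A,B\subset X$ form a \emph{cyclic
system} if $A$ is irreducible, $B$ is connected, and $A\cap B$ is disconnected.
Contrary to the first assertion of \cite{S1}, Theorem 12.1, these do occur:

\begin{proposition}
\label{counterexample}
Let $X_0=\PP^2_k$, with $k$ algebraically closed. Then $X=\TSC(X_0)$ contains a
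cyclic system.
\end{proposition}

\proof
Choose an irreducible conic $A_0$ and a line $B_0$ meeting in two distinct
points. Let $A\subset X$ be the closure of some point lying over the generic
point of $A_0$, and let $B\subset X$ be the full preimage of $B_0$.

Write $X=\varprojlim X_\lambda$, where the $X_\lambda$ are normal projective
surfaces, finite over $X_0$. The preimage $B_\lambda\subset X_\lambda$ of $B_0$
is an effective ample divisor. On a normal projective variety of dimension
$\geq 2$, such divisors are connected (\cite{Hartshorne}, Chapter III, Corollary
7.9). So the ring $\Gamma(B,\O_B)=\varinjlim\Gamma(B_\lambda,\O_{B_\lambda})$
has no nontrivial idempotents, and $B$ is connected.

The projection $X\ra X_0$ is closed, so it maps $A$ onto $A_0$. It therefore maps
$A\cap B$ onto the disconnected set $A_0\cap B_0$, and $A\cap B$ is disconnected.
\qed

\medskip
The gap in the proof of loc.\ cit.\ is in Step 7. There it is claimed that the
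$B_\lambda$ stay connected after removing the preimage of a suitable ample divisor
$H_0\subset B_0$. However, two components of $B_\lambda$ may lie over the same
component of $B_0$, and nothing prevents them from meeting only over $H_0$.
The following version is correct:

\begin{proposition}
\label{no cyclic}
Let $X$ be a separated scheme that is totally separably closed, and
$A,B\subset X$ a cyclic system. Then $X$ is not affine, and $B$ has infinitely
many irreducible components.
\end{proposition}

\proof
Suppose $X=\Spec(R)$ is affine. Write $A=V(\fa)$ and $B=V(\fb)$, with $\fa$ prime.
Choose $e\in R$ inducing a nontrivial idempotent modulo $\fa+\fb$, say
$e^2-e=a+b$ with $a\in\fa$ and $b\in\fb$. The polynomial $Z^2-Z-b$ has nonzero
derivative, so it has a root $t$ in the function field, and $t\in R$ by
normality. This root is idempotent modulo $\fb$, and $B$ is connected. Replacing
$t$ by $1-t$ if necessary, we have $t\in\fb$. Now $(e-t)(e+t-1)=a$ lies in $\fa$, so
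$e$ is congruent to zero or one modulo $\fa+\fb$, contradiction.

Next suppose that $B$ has finitely many irreducible components $B_i$. Choose a
point in each nonempty $B_i\cap B_j$, and a point in each part of some
decomposition of $A\cap B$ into two disjoint nonempty closed sets. By Theorem
\ref{main}, these points lie in an affine open set $U$. Then $A\cap U$ and
$B\cap U$ form a cyclic system on $U$, which we have just excluded.
\qed

%===========================================================
\section{Fiber products of henselian schemes}
\label{PRODUCTS}

Let $X$ be any separated scheme. We now extend Artin's results on joins
(\cite{Artin}, Theorems 2.2 and 2.5) from affine schemes to $X$. Recall that for a
local ring, each of the following is equivalent to being henselian (\cite{SP},
Tag 04GG): simple roots of arbitrary polynomials lift from the residue field;
finite algebras are products of local rings; \'etale schemes have a section
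through each rational point of the closed fiber. A henselian local ring with
separably closed residue field is called \emph{strictly local}.

Call an $X$-scheme $L=\Spec(R)$ \emph{admissible} if $R$ is local henselian, and
$L\ra X$ factors over an affine open set $\Spec(S)$ such that each element of $R$
has the form $r/s$, with $r\in R$ and $s\in R^\times$ integral over $S$.
Henselizations and strict henselizations of \'etale $X$-schemes are admissible.
Indeed, they are filtered direct limits of local rings of \'etale $S$-algebras,
and each of these is a localization of some $S[Z]/(F)$ with $F$ monic
(\cite{SP}, Tag 00UE).

\begin{theorem}
\label{products}
Let $L_1,L_2$ be admissible $X$-schemes, and $C$ a nonempty connected scheme
endowed with an integral morphism $C\ra L_1\times_XL_2$. Then $C$ is admissible,
and in particular local henselian. If $L_1,L_2$ are strictly local, then so is $C$.
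\end{theorem}

\proof
Write $L_i=\Spec(R_i)$, and let $S_i$ be rings as in the definition of
admissibility. Since $X$ is separated, $L_1\times_XL_2$ is a closed subscheme of
$\Spec(R_1\otimes_\ZZ R_2)$. So $C=\Spec(T)$ is affine, and $T$ is integral over
$R_1\otimes_\ZZ R_2$.

\medskip
{\bf Step 1:} \emph{Passage to an affine base.}
Let $X'$ be the relative spectrum of the integral closure of $\O_X$ in the direct
image of $\O_C$. This is a separated scheme, integral over $X$, and it comes with
a morphism $g:C\ra X'$. For each open set $U\subset X'$, the ring
$\Gamma(U,\O_{X'})$ is an integrally closed subring of $\Gamma(g^{-1}(U),\O_C)$.
Indeed, this holds for preimages of affine open sets of $X$, it passes to their
principal open subsets, and it is a local property. In particular $g$
satisfies $(*)$.

Let $S_i'\subset R_i'\subset T$ be the integral closures of $S_i$ and $R_i$ in $T$.
The finite $R_i$-subalgebras of $T$ have no nontrivial idempotents, so they are
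local henselian. The same then holds for their union $R_i'$. Its maximal ideal
defines a point $x_i$ in the affine open set $\Spec(S_i')\subset X'$, and
$\O_{X',x_i}\subset R_i'$. As a localization of $S_i'$, the ring $\O_{X',x_i}$ is
integrally closed in $T$. By admissibility it contains the image of $R_i$. Hence
$\O_{X',x_i}=R_i'$, and $x_i$ is a henselian point with respect to $g$.

By Theorem \ref{AF}, the points $x_1,x_2$ correspond to prime ideals $\fp,\fq$ for
some affine open set $\Spec(R)\subset X'$. The ring $R$ is integrally closed in
$T$, and $R_\fp=R_1'$, $R_\fq=R_2'$. Put $\Sigma=\{uv\mid u\notin\fp,\ v\notin\fq\}$.
The subring $\Sigma^{-1}R\subset T$ is integrally closed and contains the images
of $R_1$ and $R_2$. Therefore
$$
T=\Sigma^{-1}R.
$$

\medskip
{\bf Step 2:} \emph{The scheme $C$ is admissible.}
The prime ideals of $T$ correspond to the prime ideals of $R$ contained in
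$\fp\cap\fq$. By Lemma \ref{join}, the ring $T$ is local. It is thus a local ring of
$X'$, and it only remains to see that it is henselian. A finite $T$-algebra is
semilocal, hence a finite product of rings with connected spectrum. These
spectra are integral over $L_1\times_XL_2$, so they are local by what we just
proved.

\medskip
{\bf Step 3:} \emph{The residue field.}
Suppose that $L_1,L_2$ are strictly local. We have to show that the residue field
of $T$ is separably closed. Replacing $C$ by its closed point and repeating
Step 1, we may assume that $T$ is a field. It is then the field of fractions of
$R$. The rings $R_\fp,R_\fq$ are strictly local, so there is nothing to prove if
$\fp$ or $\fq$ is zero. Otherwise we argue as for F.\,K.\ Schmidt's theorem on fields
with two henselian valuations \cite{Schmidt}.

Let $F\in T[Z]$ be monic and separable, of degree $n\geq 2$. After rescaling $Z$
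by a suitable nonzero element of $\fq$, we have $F\in R[Z]$ and $F\equiv Z^n$
modulo $\fq$. Choose a nonzero $d\in R$ in the ideal $(F,F')\subset R[Z]$. Since
$\Sigma^{-1}R$ is a field, the nonzero ideal $d^2\fp$ meets $\Sigma$. This gives
$v\in R\smallsetminus\fq$ with $v\in d^2\fp R_\fp$.

The monic polynomial $F(Z)+vZ$ has a simple root modulo $\fq$. It thus has a root
$t\in R_\fq$, which must lie in $R$. Then $F(t)=-vt\in d^2\fp R_\fp$. Since $d$ is an
$R$-linear combination of $F(t)$ and $\delta=F'(t)$, it follows that $\delta$
divides $d$ in $R_\fp$. So the polynomial $\delta^{-2}F(t+\delta Z)$ has
coefficients in $R_\fp$, constant term in $\fp R_\fp$, and linear coefficient one.
By Hensel's Lemma it has a root. Hence $F$ has a root in $T$.
\qed

\medskip
By an \emph{\'etale covering} we mean an \'etale surjection $W\ra Y$. It is a
\emph{Nisnevich covering} if $\Spec\kappa(y)\ra Y$ lifts to $W$ for every
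$y\in Y$. A family of \'etale $Y$-schemes is called covering if its sum is.

\begin{corollary}
\label{section}
Let $P=L_1\times_X\ldots\times_XL_n$ be a product of $n\geq 1$ admissible
$X$-schemes. Then each Nisnevich covering of $P$ has a section. If all $L_i$ are
strictly local, then each \'etale covering of $P$ has a section.
\end{corollary}

\proof
The scheme $P$ is affine. So each connected component $C$ is the intersection of
the open-and-closed sets containing it (\cite{SP}, Tag 00EG), and we give it the
scheme structure of their inverse limit. For $n\geq 2$, it is a closed subscheme
of $C'\times_XL_n$, for some connected component $C'$ of the product of the first
$n-1$ factors. By induction and Theorem \ref{products}, the scheme $C$ is
admissible, and it is strictly local if all $L_i$ are.

So the covering has a section over $C$. The covering is locally of finite
presentation, so this section extends over an open-and-closed neighborhood of
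$C$ (\cite{SP}, Tag 01ZC). Finitely many such neighborhoods cover $P$. Shrink them
to be disjoint and combine the sections.
\qed

%===========================================================
\section{\v{C}ech cohomology}
\label{CECH}

Fix either the Nisnevich or the \'etale topology. The words ``covering'' and
``localization'' refer to this choice, where localization at a point means
henselization or strict henselization, respectively. As before $X$ is
separated, and products without subscript are taken over $X$. We first recall a
standard fact.

\begin{lemma}
\label{finite}
Each covering family $(V_\lambda\ra Y)$ of an affine scheme $Y=\Spec(S)$ contains a
finite covering subfamily.
\end{lemma}

\proof
For the \'etale topology this holds because \'etale maps are open. For the
Nisnevich topology, let $\fp\in Y$. The field $\kappa(\fp)$ is the filtered direct
limit of the rings $(S/\fa)[1/s]$, where $\fa\subset\fp$ is finitely generated and
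$s\notin\fp$. So some $V_\lambda$ has a section over a constructible subscheme
$\Spec((S/\fa)[1/s])$ containing $\fp$. Finitely many of these cover $Y$, because the
constructible topology is quasicompact (\cite{SP}, Tag 0901).
\qed

\medskip
The next argument is Artin's induction from \cite{Artin}, Theorem 4.1, with
Corollary \ref{section} as its input.

\begin{proposition}
\label{refinement}
Let $U$ be an affine scheme that is \'etale over $X$, and $W\ra U^n$ a covering,
with $n\geq 1$. Then there is a covering $U'\ra U$ with $U'$ affine such that
$U'^n\ra U^n$ factors over $W$.
\end{proposition}

\proof
We prove a more general statement by induction on $n\geq 0$. Let $P$ be a product
of $m$ localizations of $U$, with $m+n\geq 1$, and let $W\ra P\times U^n$ be a
covering. We claim that $P\times U'^n\ra P\times U^n$ factors over $W$ for some
affine covering $U'\ra U$. The case $m=0$ is the assertion, and the case $n=0$
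follows from Corollary \ref{section}.

Let $n\geq 1$. For each $u\in U$, let $L_u$ be the localization of $U$ at $u$. Apply
the induction hypothesis to the pullback of $W$ to $P\times L_u\times U^{n-1}$.
It gives an affine covering $U_u\ra U$ such that
$P\times L_u\times U_u^{n-1}\ra P\times U^n$ factors over $W$. Now $L_u$ is the
inverse limit of the affine \'etale neighborhoods of $u$, taken with trivial
residue field extension in the Nisnevich case. Since $W$ is locally of finite
presentation over $P\times U^n$, there is one such neighborhood $V_u\ra U$ for
which
$$
P\times V_u\times U_u^{n-1}\longrightarrow P\times U^n
$$
factors over $W$. By Lemma \ref{finite}, there is a finite set $E\subset U$ so that
$V=\coprod_{u\in E}V_u$ is a covering of $U$. Let $U'$ be the fiber product over
$U$ of $V$ and all $U_u$, $u\in E$. The first factor $U'$ decomposes $P\times U'^n$
into summands indexed by $E$. The summand for $u$ maps to
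$P\times V_u\times U_u^{n-1}$ over $P\times U^n$, and therefore lifts to $W$.
\qed

\begin{theorem}
\label{cech}
Let $X$ be a quasicompact separated scheme, and $F$ an abelian sheaf for the
Nisnevich or the \'etale topology. Write $\underline{H}^q(F)$ for the presheaf
$U\mapsto H^q(U,F)$. Then $\cH^p(X,\underline{H}^q(F))=0$ for all $p\geq 0$ and
$q\geq 1$, and the canonical maps $\cH^p(X,F)\ra H^p(X,F)$ are bijective for all
$p\geq 0$.
\end{theorem}

\proof
Applying Lemma \ref{finite} over a finite affine open covering of $X$, we see
that each covering family of $X$ is refined by a finite family of affine
schemes. The presheaf $\underline{H}^q(F)$ turns sums into products. Hence each
class in $\cH^p(X,\underline{H}^q(F))$ is represented by a cochain
$\alpha\in H^q(U^{p+1},F)$, for some covering $U\ra X$ with $U$ affine.

If $q\geq 1$, then $\alpha$ vanishes on some covering $W\ra U^{p+1}$. By
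Proposition \ref{refinement} it vanishes on $U'^{p+1}$ for some covering $U'\ra U$,
so the class is zero. The second assertion now follows from the spectral
sequence $\cH^p(X,\underline{H}^q(F))\Rightarrow H^{p+q}(X,F)$.
\qed

%===========================================================
\end{document}
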